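\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rset}{{\mathbb R}}
\newcommand{\zset}{{\mathbb Z}}
\newcommand{\tset}{{\mathbb T}}
\newcommand{\half}{\frac12}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Part}[1]{\par\medskip\noindent$\boxed{\text{\tt Part #1}}$\ }
\begin{document}
\title[The Besse Relaxation Scheme for quasilinear equations]
{Convergence and Divergence of the Besse Relaxation Scheme
for Quasilinear Parabolic Equations}
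\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The periodic problem for a quasilinear parabolic equation of order $2m$,
in any space dimension, is discretized by the Besse relaxation scheme in
time and by central finite differences in space. We show that the behaviour
of the method is governed by one differential operator, which drives the
alternating mode of the relaxed coefficient. For second order equations,
if this operator has order zero, or has a symmetric nonnegative structure,
the error is $O(\tau^2+h^2)$ without mesh conditions. If it is a scalar
operator of order one, this estimate holds for all smooth data if and only
if $\tau=O(h^{m+1}|\log h|^{1/2})$. If its symbol is negative somewhere,
the method diverges for generic smooth data. In particular, the energy stable
relaxation scheme for the Cahn--Hilliard equation does not converge.
\end{abstract}
\maketitle

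\section{Introduction}
\subsection{Formulation of the problem}
Let $T>0$, $d,m\ge1$, $\tset^d:=(\rset/2\pi\zset)^d$ and
$u:[0,T]\times\tset^d\to\rset$ be the solution of the periodic problem
\begin{equation}\label{P}
u_t+\A(g(Du))\,u=f,\qquad u(0,\cdot)=u_0,
\qquad\text{where}\quad\A(\phi)v:=D^*[\,G(\phi)\,Dv\,].
\end{equation}
Here $D=(D_1,\dots,D_q)$ is a list, with repetitions allowed, of homogeneous
differential operators of orders $m_i\le m$ with constant real coefficients,
and $D^*$ is its formal adjoint. The functions $u_0$, $f$ and
$g:\rset^q\to\rset^{q'}$ are smooth, and $G(\phi)=G_0+G_1(\phi)$ is a real
$q\times q$ matrix with $G_1$ linear. By the \emph{principal block} of such a
matrix we mean the entries with $m_i=m_j=m$. We assume that the operators $D_i$
of order $m$ form an elliptic system and that:
\begin{itemize}
\item[(H1)] For every $p\in\rset^q$, the principal block of $G(g(p))$ is
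symmetric and positive definite, and the principal block of the Jacobian $J(p)$
of $p\mapsto G(g(p))\,p$ is positive definite.
\end{itemize}
By the standard local theory (see, e.g., \cite[Ch.~8]{Lun}), a smooth solution
exists for a short time. The set ${\mathcal U}_T$ of those $u_0$ for which it exists
on $[0,T]$ is open in $C^\infty(\tset^d)$, and on this set $u_0\mapsto u$ is
locally Lipschitz from $C^{2m+1}$ to $C([0,T];C^{2m})$.

The Relaxation Scheme was devised by C.~Besse \cite{B1,B2} for the nonlinear
Schr\"odinger equation. It carries the nonlinear coefficient as a separate unknown
on a staggered time grid, so that each step is linear. Its second order
accuracy was analysed by Besse et al.\ \cite{BDDL} in the semidiscrete case.
G.~E.~Zouraris proved fully discrete estimates for a semilinear heat equation
\cite{Z1} and for the Schr\"odinger equation \cite{Z2}; see \cite{DW} for a
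recent extension to the fractional case. Plane wave stability is studied
in \cite{DO}, and related methods of higher order in \cite{DL}. In all these
works the relaxed coefficient is a potential: it contains no derivative
of $u$, and no derivative acts on the term in which it appears.

However, the scheme makes sense for any equation that becomes linear when a
coefficient is frozen, and staggered relaxation has been proposed for phase field
models because of its energy law \cite{JZW}. The question of its applicability to
other nonlinear evolution equations was raised in \cite{Z1}. We know of no
error estimate, and of no proof of divergence, when the relaxed term involves
derivatives. Our aim is to address this question for the class \eqref{P}. It turns
out that the unconditional convergence found so far is not a general property of the
scheme, and we identify the structure responsible for it.

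\subsection{Formulation of the numerical method}
\subsubsection{Notation}
Let $\tau:=T/N$, $t_n:=n\tau$ and $t^{n+\half}:=t_n+\frac\tau2$. For a sequence
$(v^n)$ we write
\[
\dt v^n:=\tfrac1\tau(v^{n+1}-v^n),\qquad \bar v^n:=\tfrac12(v^{n+1}+v^n).
\]
We use a uniform periodic grid of width $h$ and identify functions with their
restrictions to it. The operator $D_h$ is obtained by writing each $D_i$ as a sum
of monomials and replacing every factor $\partial_j$ by a forward or a backward
difference quotient. The operator $\A_h(\phi)$ is defined accordingly. We require the
discretization to be elliptic and central:
\begin{itemize}
\item[(H2)] The symbols satisfy $\sum_{m_i=m}|D_{i,h}(\xi)|^2\ge c\,|\xi|^{2m}$
for $|h\xi|_\infty\le\pi$.
\item[(H3)] For smooth $v,w$, the function $\A_h(g(D_hw))v$ is even in $h$.
\end{itemize}
The usual central schemes have this form. For example,
$\dv(g(|\nabla u|^2)\nabla u)$ is treated by taking
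$D_h=(1,\nabla_h^+,\nabla_h^-)$ and averaging the two one-sided discretizations,
each with its own copy of $g$. For the Cahn--Hilliard equation one takes
$D_h=(1,\Delta_h)$.

We denote by $|v|_{\ell,\infty}$ the maximum norm of $v$ and of its difference
quotients of order at most $\ell$. The norm $|v|_{\ell,\alpha}$ includes, in addition,
the H\"older quotients of exponent $\alpha\in(0,1)$ of those of order $\ell$.

\subsubsection{The Relaxation Finite Difference method}
We use the starting procedure of \cite{Z1}, and set $f^n:=f(t_n,\cdot)$.
\par\smallskip\noindent{\tt Step I}: Set $U^0:=u_0$ and find $U^\half$ such that
\begin{equation}\label{S1}
\tfrac{U^\half-U^0}{\tau/2}+\A_h(g(D_hU^0))\,\tfrac{U^\half+U^0}{2}
=\tfrac{f(t^\half,\cdot)+f^0}{2}.
\end{equation}
{\tt Step II}: Set $\Phi^\half:=g(D_hU^\half)$.
\par\smallskip\noindent{\tt Step III}: For $n=0,\dots,N-1$, find $U^{n+1}$ and then
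$\Phi^{n+\frac32}$ from
\begin{equation}\label{S3}
\dt U^n+\A_h(\Phi^{n+\half})\,\bar U^n=\bar f^n,\qquad
\Phi^{n+\frac32}=2\,g(D_hU^{n+1})-\Phi^{n+\half}.
\end{equation}

\subsection{An overview of the paper}
Along the solution $u$ we define the linear operators
\[
\PP\theta:=-D^*[G_1(\theta)Du],\qquad \QQ v:=g'(Du)\,Dv,\qquad
\LL:=\A(g(Du))-\PP\QQ.
\]
Thus $\LL$ is the linearization of \eqref{P}. Let $\mu$ be the largest order $m_i$
of a nonzero row of $G_1$, and $\nu$ the largest order of a variable on which $g$
depends. Let $\ell$ be the maximum of $\nu$ and of the orders of the nonzero columns
of $G_1$, and put $r:=\mu+\nu$. We denote by $a(x,\xi)$ the principal symbol of
$\A(g(Du))$ and by $b(x,\xi)$ the symbol of order $r$ of $\PP\QQ$.

For frozen coefficients, the amplification factors of \eqref{S3} are the roots of
\begin{equation}\label{char}
\pi(z):=\tfrac{z^2-1}{2\tau}+\tfrac a4\,(z+1)^2-b\,z .
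\end{equation}
The diffusion term vanishes to second order at $z=-1$. Hence it does not damp an
alternating perturbation $(-1)^nw(t_n)$ of $\Phi^{n+\half}$, which obeys, to leading
order, the \emph{parasitic equation} $w_t+\QQ\PP w=0$. We prove three results for
the full nonlinear method.
\begin{enumerate}
\item Let $m=1$. If $r=0$, or if $b\ge0$ comes from the symmetric structure
\eqref{S}, the error is $O(\tau^2+h^2)$ in every discrete Sobolev norm, with no
relation between $\tau$ and $h$ (Theorem~\ref{T1}).
\item Let $r=1$, $g$ be scalar and $b\not\equiv0$. Then the same estimate holds for all
smooth data if and only if
\[
\tau=O\big(h^{m+1}\,|\log h|^{\half}\big)
\]
(Theorems~\ref{T2} and~\ref{T4}).
\item Let $r\ge1$ and $b\notin[0,\infty)$ somewhere at $t=0$. If
$\tau\ge c\,h^{m+r/2}$, then for generic smooth $u_0$ the approximations are unbounded
in every norm $|\cdot|_{\ell,\alpha}$. For even $r$ and generic $f$, this happens
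whenever $\tau$ is bounded below by some power of $h$ (Theorem~\ref{T3}).
\end{enumerate}
The table lists some consequences. The relaxed quantities are those named $g$.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcl}
\hline
$u_t-f=$ & $b$ & conclusion\\
\hline
$\Delta u+g_1(u)\cdot\nabla u+g_2(u)u$ & order $0$ & second order, unconditionally\\
$\dv(g(|\nabla u|^2)\nabla u)$, $g'<0$ & $-2g'(\xi\cdot\nabla u)^2$ & second order, unconditionally\\
$\dv(g(u)\nabla u)$ & $i\,g'\,\xi\cdot\nabla u$ & second order iff $\tau=O(h^2|\log h|^{\half})$\\
$u_{xx}-\frac12(gu)_x$, $g=u$ & $-\frac i2u\,\xi$ & second order iff $\tau=O(h^2|\log h|^{\half})$\\
$\dv(g(|\nabla u|^2)\nabla u)$, $g'>0$ & $-2g'(\xi\cdot\nabla u)^2$ & diverges for $\tau\ge ch^2$\\
$-\Delta^2u+\Delta(gu)$, $g=u^2-1$ & $-2u^2|\xi|^2$ & diverges for $\tau\ge ch^3$\\
$-\Delta^2u+\dv(g\nabla u)$, $g=|\nabla u|^2-1$ & $-2(\xi\cdot\nabla u)^2$ & diverges for $\tau\ge ch^3$\\
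\hline
\end{tabular}
\end{center}

Several of our tools are borrowed. Estimating the time increment of the relaxation
equation is the key step of \cite{Z1}. Approximate solutions of high order go back to
Strang \cite{St}, and expansions with parasitic terms are known from multistep
methods \cite{Ha}. The Riccati equation in Proposition~\ref{Red} is a discrete form of
Chang's decoupling \cite{Ch}. The lower bound in Theorem~\ref{T4} adapts the logarithmic
convexity method \cite{AN}. Wave packets placed at a point of maximal growth are used for
ill-posed Cauchy problems in \cite{LNT}.

Section~\ref{Sec2} collects auxiliary results. Section~\ref{Sec3} constructs approximate
solutions and derives the error equations. The convergence theorems are proved in
Section~\ref{Sec4} and the divergence theorems in Section~\ref{Sec5}.

\section{Preliminaries}\label{Sec2}
The constants $c,C>0$ are independent of $\tau$, $h$ and $n$. We write $A\asymp B$ when
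$cB\le A\le CB$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the discrete $L^2$ product and norm.
Let ${\mathcal J}^s$ be the discrete Fourier multiplier
$\langle\xi\rangle^s=(1+|\xi|^2)^{s/2}$, where $\xi\in\zset^d$ and $-\pi<h\xi_j\le\pi$, and
put $\|v\|_s:=\|{\mathcal J}^sv\|$. A family of grid functions is called \emph{smooth} if
it is bounded in each of these norms.

The periodic extension of $\langle\xi\rangle$ is Lipschitz and satisfies Peetre's
inequality, and the symbol of a difference quotient in $x_j$ has modulus $\asymp|\xi_j|$.
Therefore the following facts hold uniformly in $h$, with their usual proofs. For $s>d/2$,
the norm $\|\cdot\|_s$ controls the maximum norm and obeys the product and composition
estimates. For $s\ge s'$ we have the inverse inequality $\|v\|_s\le Ch^{s'-s}\|v\|_{s'}$.
For a smooth coefficient $\chi$,
\begin{equation}\label{comm}
\|[{\mathcal J}^s,\chi]v\|_{s'}\le C\|v\|_{s+s'-1},\qquad
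\|\chi v\|_s\le|\chi|_{0,\infty}\|v\|_s+C\|v\|_{s-1}.
\end{equation}
If ${\sf G}$ is smooth and its principal block is uniformly positive definite, then (H2)
and \eqref{comm} give G\aa rding's inequality
\begin{equation}\label{Gar}
(D_h^*{\sf G}D_hv,{\mathcal J}^{2s}v)\ge c\,\|v\|_{s+m}^2-C\,\|v\|_s^2 .
\end{equation}
For $s=0$ it suffices that ${\sf G}$ be bounded rather than smooth. In particular,
\eqref{S1} is uniquely solvable for small $\tau$, and its resolvent is bounded in each norm
$\|\cdot\|_s$.

Let $A_h(t)$, $\PP_h(t)$, $\QQ_h(t)$ and $\LL_h(t)$ be the operators $\A(g(Du))$, $\PP$,
$\QQ$ and $\LL$ at time $t$, with the same coefficients but with $D_h,D_h^*$ acting on the
argument. Let $a_h$, $P_h$, $Q_h$ be the symbols of the parts of order $2m$, $\mu$, $\nu$
of the first three, and let $b_h:=P_hQ_h$. These symbols are jointly homogeneous; for example
$b_h(x,k\eta)=k^rb_{hk}(x,\eta)$. Also, $a_0=a$ and $b_0=b$.

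\begin{lem}\label{Sym}
For $0<|h\xi|_\infty\le\pi$ we have $a_h\asymp|\xi|^{2m}$ and $|b_h|\le C|\xi|^r$. The
symbol $b_h$ is real for even $r$ and purely imaginary for odd $r$. If $r=2m$, then $b_h<a_h$.
\end{lem}
\begin{proof}
Differentiate (H3) with respect to $w$ at $w=v=u$, and keep the terms of order $r$. This
gives $b_h=b_{-h}$. By homogeneity,
$b_{-h}(x,\xi)=(-1)^rb_h(x,-\xi)=(-1)^r\overline{b_h(x,\xi)}$. The other assertions follow
from (H1) and (H2), since for $r=2m$ the symbol $a_h-b_h$ is given by the principal block of $J$.
\end{proof}

In Section~\ref{Sec5} only, and only when $r=2m$, we need one more property of the discretization:
\begin{itemize}
\item[(H4)] For $\varkappa\ge0$ and fixed $x$, if $b+\varkappa a\ge0$ for all $\xi$, then
$b_h+\varkappa a_h\ge0$ for all $\xi$.
\end{itemize}
It holds for the averaged scheme described after (H3). Indeed, there
$b_h(x,\xi)=b(x,\xi')+b(x,\xi'')$, and likewise for $a_h$, where $\xi'+i\xi''$ is the symbol of
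$\nabla_h^+$.

\begin{lem}\label{Pack}
Let $k\to\infty$, $hk\to\hbar\in[0,1]$, $\eta\in\rset^d\setminus\{0\}$ and
$|\hbar\eta|_\infty<\pi$. Let $\xi\in\zset^d$ be nearest to $k\eta$, let
$0\ne\chi\in C_c^\infty(\rset^d;\rset)$, and define the wave packet
\[
\psi(x):=k^{d/4}\,\chi\big(k^{\half}(x-x_*)\big)\,e^{i\xi\cdot x}.
\]
Then $\|\psi\|_s\le Ck^s$ for all $s\in\rset$, and $\|\Ree(\zeta\psi)\|\asymp|\zeta|$ for complex
constants or vectors $\zeta$. If ${\mathcal K}$ is an operator of order $j$, composed of difference
quotients and smooth coefficients, with principal symbol $K$, then
\begin{equation}\label{pack}
\|{\mathcal K}\psi-K(x_*,\xi)\,\psi\|_s\le C\,k^{s+j-\half}.
\end{equation}
\end{lem}
\begin{proof}
By Poisson summation, the discrete Fourier transform of $\psi$ decays rapidly, on the scale
$k^{1/2}$, away from $\xi+\frac{2\pi}h\zset^d$. Both $\xi$ and $2\xi$ lie at distance
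$\asymp k$ from $\frac{2\pi}h\zset^d$. This gives the first two assertions, and the first is
uniform for $\chi$ in bounded subsets of $C_c^\infty$. A difference quotient multiplies $\psi$ by its
symbol, up to $k^{1/2}$ times a packet of the same kind. A smooth coefficient multiplies $\psi$ by its
value at $x_*$, up to $k^{-1/2}$ times such a packet. Induction gives \eqref{pack}.
\end{proof}

\section{Consistency Errors}\label{Sec3}
In terms of the defect $W^n:=\Phi^{n+\half}-g(D_hU^n)$, the scheme \eqref{S3} reads
\begin{equation}\label{one}
\dt U^n+\A_h\big(g(D_hU^n)+W^n\big)\bar U^n-\bar f^n=0,\qquad
\tfrac2\tau\,\bar W^n-\dt\, g(D_hU^n)=0 .
\end{equation}
For a pair of sequences $(V^n,Z^n)$, we denote by $R_1^n$ and $R_2^n$ the left-hand sides of
\eqref{one} evaluated at that pair.

\subsection{Approximate solutions}
\begin{lem}\label{App}
Let $u_0\in{\mathcal U}_T$ and $M\ge2$. There are functions $v,y,\zeta,w$, smooth in
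$(t,x,\tau,h)$, such that
\[
V^n:=v(t_n)+(-1)^n\tau\,y(t_n),\qquad Z^n:=\tau\,\zeta(t_n)+(-1)^nw(t_n)
\]
have the following properties in every norm $\|\cdot\|_s$:
\begin{enumerate}
\item $v-u$, $y$, $\zeta-\frac12\partial_tg(D_hu)$ and $w$ are $O(\tau^2+h^2)$;
\item $V^0=u_0$ and $Z^0-W^0=O((\tau+h)^M)$;
\item $R_1^n$ and $R_2^n$ are $O((\tau+h+t_n)^M)$. If $r=1$ and $q'=1$, they are
$O((\tau+h)^M)$ on $[0,T]$.
\end{enumerate}
\end{lem}
\begin{proof}
Treat $\varsigma=(-1)^n$ as a parameter. The residuals are smooth in $(\tau,h)$, and at
$\tau=h=0$ they equal
\[
v_t-2\varsigma y+\A(g(Dv)+\varsigma w)v-f,\qquad
2\zeta-\varsigma w_t-g'(Dv)\,D(v_t-2\varsigma y).
\]
Also, $W^0$ has an expansion in powers of $(\tau,h)$ with smooth coefficients. It is obtained from the
truncated Neumann series for \eqref{S1} and the resolvent bound.

We begin with $(v,y,\zeta,w)=(u,0,\frac12\partial_tg(D_hu),0)$. By Taylor's formula and (H3), the
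residuals and the initial mismatch are $O(\tau^2+h^2)$. Now add
$\tau^ih^j(v',y',\zeta',w')$, where $i+j\ge2$. Up to terms of higher degree, the residuals change by
$\tau^ih^j$ times
\[
v'_t+\LL v'-\varsigma\,(2y'+\PP w'),\qquad
2\zeta'-\partial_t(\QQ v')-\varsigma\,(w'_t-2\QQ y'),
\]
and $(V^0,Z^0)$ changes by $\tau^ih^j(v'(0),w'(0))$. To remove the terms in $\tau^ih^j$ we therefore
solve a linear parabolic problem for $v'$ and a problem $w_t'+\QQ\PP w'=F$ with given $F$ and
$w'(0)$. Then $y'$ and $\zeta'$ are explicit. The problem for $w'$ can always be solved up to $O(t^M)$
by a polynomial in $t$. If $r=1$ and $q'=1$, it is a scalar transport problem, which we solve exactly.
We proceed by induction on $i+j$ up to degree $M$. A final change of $v$ by $O((\tau+h)^M)$ gives
$V^0=u_0$.
\end{proof}

In what follows, $\rho$ is a bound for $\|R_1^n\|$, $\|R_2^n\|$ and $\|Z^0-W^0\|$ on the time interval
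under consideration. When $\tau+h$ is small, depending on $M$, the sequences $\dt V^n$,
$(V^n-u(t_n))/(\tau+h)$ and $Z^n/(\tau+h)$ are smooth with bounds \emph{independent of $M$}. So are the
constants in the next lemma.

\subsection{The error equations}
Let $(U^n,W^n)$ be a solution of the scheme, possibly with an initial datum different from $u_0$. We set
\[
e^n:=U^n-V^n,\quad\omega^n:=W^n-Z^n,\quad
{\mathfrak g}^n:=g(D_hU^n)-g(D_hV^n),\quad\Psi^n:=g(D_hV^n)+Z^n .
\]
Subtraction gives
\begin{equation}\label{err}
\dt e^n+\A_h(\Psi^n)\bar e^n+D_h^*\big[G_1({\mathfrak g}^n+\omega^n)D_h\bar U^n\big]=-R_1^n,
\qquad\tfrac2\tau\bar\omega^n=\dt{\mathfrak g}^n-R_2^n .
\end{equation}
\begin{lem}\label{Lin}
Let $\tau+h+|t_n-t|\le\delta\le1$ and $|U^i-u(t)|_{\ell,\infty}\le\delta$ for $i=n,n+1$. Then, with all
operators taken at time $t$,
\begin{equation}\label{lin}
\dt e^n+A_h\bar e^n-\PP_h(\QQ_he^n+\omega^n)=F_1^n,\qquad
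\tfrac2\tau\bar\omega^n-\QQ_h\dt e^n=F_2^n,
\end{equation}
where
\begin{equation}\label{F}
\begin{split}
\|F_1^n\|_{-\mu}&\le C\delta\,\big(\|\bar e^n\|_{2m-\mu}+\|e^n\|_\nu+\|\omega^n\|\big)+C\rho,\\
\|F_2^n\|&\le C\delta\,\|\dt e^n\|_\nu+C\|e^n\|_\nu+C\rho .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The coefficients of $A_h-\A_h(\Psi^n)$ are $\delta$ times smooth functions. Moreover,
$\|{\mathfrak g}^n-\QQ_he^n\|\le C\delta\|e^n\|_\nu$. The components of $D_h\bar U^n-Du$ on which $G_1$
acts are $O(\delta)$ in the maximum norm, and $G_1$ has only rows of order at most $\mu$. This gives the
first bound. For the second, let $g'_U$ be the mean of $g'$ on the segment from $D_hU^n$ to
$D_hU^{n+1}$, and define $g'_V$ likewise. Then
\[
\dt{\mathfrak g}^n=g'_U\,D_h\dt e^n+(g'_U-g'_V)\,D_h\dt V^n .
\]
Here $g_U'-g'(Du)=O(\delta)$ pointwise, and
$\|g'_U-g'_V\|\le C(\|e^n\|_\nu+\tau\|\dt e^n\|_\nu)$.
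\end{proof}

\subsection{The starting step}
For a wave packet $\psi$ we evaluate all symbols at $t=0$ and $(x_*,\xi)$, and we write
\[
\sa:=\tfrac\tau2\,a_h,\qquad\sbb:=\tfrac\tau2\,b_h,\qquad
\sigma_0:=-\tfrac{2(\sa-\sbb)}{2+\sa}.
\]
\begin{lem}\label{Start}
Let $\tau+h\le2/k$ and $\sa\ge c$. Let $\kappa=k^{-M_0}$ with $M_0$ large, and let $\rho\le\kappa/k$.
If the scheme is started from $u_0+\kappa\Ree\psi$, then $e^0=\kappa\Ree\psi$ and
\[
\|\omega^0-\kappa\Ree(\sigma_0Q_h\psi)\|\le C\kappa\,\sa\,k^{\nu-\half}.
\]
\end{lem}
\begin{proof}
Let $U_*^\half$ be the solution of \eqref{S1} for the datum $u_0$. Put
$\phi:=U^\half-U_*^\half-e^0$ and $\tilde\A:=\A_h(g(D_hU^0))$. Then
\[
(1+\tfrac\tau4\tilde\A)\,\phi=-\tfrac\tau2\tilde\A e^0
-\tfrac\tau4D_h^*\big[G_1({\mathfrak g}^0)\,D_h(U_*^\half+u_0)\big].
\]
Write ${\mathfrak g}^0$ as a mean value of $g'$ times $D_he^0$. All coefficients then differ by $O(1/k)$
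from those of $A_h(0)$, $\PP_h(0)$, $\QQ_h(0)$, with as many derivatives as we need if $M_0$ is large.
Since $|\sigma_0|\le C$, \eqref{pack} shows that $\kappa\Ree(\sigma_0\psi)$ solves this equation up to
$O(\kappa\,\sa\,k^{s-1/2})$ in $\|\cdot\|_s$, both for $s=\nu$ and for some $s>\nu+d/2$. By the resolvent
bound, $\phi-\kappa\Ree(\sigma_0\psi)$ obeys the same bounds. Finally,
\[
\omega^0=g(D_hU^\half)-g(D_hU_*^\half)-{\mathfrak g}^0+O(\rho)
=\QQ_h\phi+O\big(k^{-1}(\|\phi\|_\nu+\|e^0\|_\nu)+\rho\big),
\]
and we apply \eqref{pack} once more.
\end{proof}

\section{Convergence Analysis}\label{Sec4}
\subsection{Unconditional convergence}
Let $m=1$. We consider the following structure condition: there is a smooth, symmetric, positive definite
$q'\times q'$ matrix $S(p)$ such that
\begin{equation}\label{S}
(G_1(\theta)\,p)_i=-\,\theta\cdot S(p)\,\partial_ig(p)
\qquad\text{for all $\theta$, $p$ and all $i$ with $m_i=1$.}
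\end{equation}
If $r=0$, both sides vanish. The condition also holds for
\[
u_t=\dv\big(g_0(u,|\nabla u|^2)\nabla u\big)+g_1(u)\cdot\nabla u+g_2(u)\,u+f
\]
when the derivative $g_0'$ of $g_0$ in its second argument is negative. There $S$ is diagonal, with the entry
$-1/(4g_0')$ for each of the two copies of $g_0$. This covers the minimal surface flow and the regularized
$p$-Laplace flow with $1<p<2$.

\begin{thm}\label{T1}
Let $m=1$, $u_0\in{\mathcal U}_T$ and $s\ge0$, and assume \eqref{S}. If $\tau+h$ is small enough, then the
method is well-defined and
\begin{equation}\label{est}
\max_{0\le n\le N}\|U^n-u(t_n)\|_s
+\max_{0\le n<N}\big\|\Phi^{n+\half}-g(D_hu(t^{n+\half}))\big\|_s\le C\,(\tau^2+h^2).
\end{equation}
\end{thm}
\begin{proof}
We may assume that $s>d/2$.
\Part{1} Let $u_h$ solve $u_h'+\A_h(g(D_hu_h))u_h=f$ with $u_h(0)=u_0$. The construction of
Lemma~\ref{App} with $\tau=0$ and $y=w=0$ needs only the parabolic problems. It gives
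$v=u+O(h^2)$, which solves this system up to $O(h^M)$. The difference satisfies
$(u_h-v)'+D_h^*\tilde JD_h(u_h-v)=O(h^M)$, where $\tilde J$ is a mean value of $J$. By \eqref{Gar},
$\|u_h-v\|\le Ch^M$ as long as $|u_h-v|_{1,\infty}\le1$. Since $M$ is arbitrary, the inverse inequality
and the equation show that $u_h$ exists on $[0,T]$. They also show that $u_h-u$ and its time derivatives are
$O(h^2)$ in every norm $\|\cdot\|_{s'}$.

In this proof we use \eqref{err} with $V^n:=u_h(t_n)$ and
$Z^n:=\frac\tau2\partial_tg(D_hu_h)(t_n)$. Then $R_1^n$, $R_2^n$ and $\omega^0$ are $O(\tau^2)$ in every
norm, and $e^0=0$. It suffices to show that
\[
y_n:=\|e^n\|_{s+1}+\|\omega^n\|_s\le C\tau^2 .
\]
\Part{2} Assume that $y_i\le\tau^{3/2}$ for $i\le n$, and put $\phi:=e^{n+1}-e^n$. The operator
$\A_h(\Phi^{n+\half})-\A_h(\Psi^n)$ has norm $O(\tau)$ from $\|\cdot\|_{s+1}$ to $\|\cdot\|_{s-1}$. Hence
\eqref{Gar} holds for $\A_h(\Phi^{n+\half})$, and $U^{n+1}$ is well-defined. By \eqref{err},
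\[
\phi+\tfrac\tau2\A_h(\Phi^{n+\half})\phi=\tau F,\qquad\|F\|_{s-1}\le C(y_n+\tau^2).
\]
Thus $\|\phi\|_{s+1}\le C(y_n+\tau^2)$, and the second equation in \eqref{err} gives
$y_{n+1}\le C(y_n+\tau^2)\le\tau$.

Consequently, the terms that are quadratic in the errors are $O(\tau y)$, where $y:=y_n+y_{n+1}$. Evaluate
$J$, $S$, ${\sf Q}:=g'$ and ${\sf P}\theta:=-G_1(\theta)p$ at $p=D_hV^n$. Since
${\mathfrak g}^n+\omega^n=\bar{\mathfrak g}^n-\frac12(\omega^{n+1}-\omega^n)-\frac\tau2R_2^n$, the equations
\eqref{err} become
\begin{gather}
\tfrac1\tau\phi+D_h^*\big[JD_h\bar e^n+\tfrac12{\sf P}(\omega^{n+1}-\omega^n)+H_1\big]=-R_1^n,\label{u1}\\
\omega^{n+1}+\omega^n={\sf Q}D_h\phi+H_2,\label{u2}
\end{gather}
with $\|H_1\|_s+\|H_2\|_s\le C\tau(y+\tau^2)$.
\Part{3} Let a subscript $s$ denote the application of ${\mathcal J}^s$. We apply ${\mathcal J}^s$ to
\eqref{u1} and take the inner product with $\phi_s$. The commutator terms are bounded by $Cy\|\phi\|_s$,
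by \eqref{comm}. After a summation by parts, so are the terms that come from entries of $J$ outside its
principal block $J_{11}$, and from rows of ${\sf P}$ of order zero. The terms with $H_1$ and $R_1^n$ are bounded by
$C(y+\tau^2)(\tau y+\|\phi\|_s)$. Two terms remain.

By \eqref{S}, the entries of $J_{11}$ are $G_{ij}-\partial_jg\cdot S\,\partial_ig$. So $J_{11}$ is
symmetric, and the first remaining term equals
\[
\tfrac12(J_{11}D_he_s^{n+1},D_he_s^{n+1})-\tfrac12(J_{11}D_he_s^n,D_he_s^n).
\]
By \eqref{S} again, the second equals
$\frac12\big(S(\omega_s^{n+1}-\omega_s^n),\sum_{m_i=1}\partial_ig\,D_{i,h}\phi_s\big)$. By \eqref{u2} and
\eqref{comm}, the sum differs from $\omega_s^{n+1}+\omega_s^n$ by $O(\|\phi\|_s+\tau y+\tau^3)$ in
$\|\cdot\|$. Up to terms already bounded, the second term is therefore
$\frac12(S\omega_s^{n+1},\omega_s^{n+1})-\frac12(S\omega_s^n,\omega_s^n)$.

The matrices $J_{11}$ and $S$ change by $O(\tau)$ per step. Hence the quantity
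\[
{\mathcal E}_n:=(J_{11}D_he_s^n,D_he_s^n)+(S\omega_s^n,\omega_s^n)+\|e^n\|_s^2\asymp y_n^2
\]
satisfies
\[
{\mathcal E}_{n+1}-{\mathcal E}_n+\tfrac2\tau\|\phi\|_s^2\le C(y+\tau^2)(\tau y+\|\phi\|_s).
\]
Young's and Gronwall's inequalities give $y_{n+1}\le C\tau^2\le\tau^{3/2}$, which closes the induction.
\end{proof}

\subsection{A reduced equation for the parasitic mode}
In this subsection and the next, $r=1$ and $q'=1$. We set
\[
\lambda:=\tau^2h^{-2m-2},\qquad\epsilon:=\lambda h,
\]
and assume that $h$ and $\epsilon$ are small. In particular, $\tau\le h$ and $\tau\lambda\le\epsilon$.

The operators $\tilde P:=h^\mu\PP_h$, $\tilde Q:=h^\nu\QQ_h$ and $\tilde L:=\frac14h^{2m}\LL_h$ are finite
sums of shifts with smooth coefficients. Thus they are bounded, and the commutator of any two of them or of their
adjoints is $O(h)$. The Riccati equation
\[
\tilde X=\tilde Q+\epsilon\,\tilde X\tilde P\tilde X\tilde L
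\]
has a solution given by a norm convergent power series in $\epsilon$. Its $j$-th coefficient is a sum of at most
$4^j$ products of $3j+1$ of these operators. Hence $\tilde X$ is bounded, is Lipschitz in $t$ and shares
the commutator property. The operator $X:=h^{-\nu}\tilde X$ satisfies
\begin{equation}\label{Ric}
X=\QQ_h+\tfrac{\tau^2}4X\PP_hX\LL_h,\qquad
X\PP_h=h^{-1}\tilde Q\tilde P+\lambda\,\tilde X\tilde P\tilde X\tilde L\tilde P .
\end{equation}
Let $\Gamma$ be the symmetric part of $-\tilde X\tilde P\tilde X\tilde L\tilde P$, and let ${\mathcal S}$ be the
skew-symmetric part of $X\PP_h$. By Lemma~\ref{Sym}, the symmetric part of $\tilde Q\tilde P$ is $O(h)$. Therefore,
in the operator norm,
\begin{equation}\label{GS}
X\PP_h={\mathcal S}-\lambda\Gamma+O(1),\qquad
h\|{\mathcal S}\|+\|\Gamma\|+\|\partial_t\Gamma\|+\|[{\mathcal S},\Gamma]\|\le C .
\end{equation}
A superscript $n$ on an operator means evaluation at $t_n$. We define
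\[
\Theta^n:=(-1)^n\big(\omega^n+\tfrac\tau2X^n\LL_h^ne^n\big),\quad
E_n:=\|e^n\|_{m-\mu}^2,\quad
Y_n:=\|\dt e^n\|_{-\mu}+\|\bar e^n\|_{2m-\mu}.
\]
The inverse inequality gives
\begin{equation}\label{omT}
\|\Theta^n-(-1)^n\omega^n\|^2\le C\lambda E_n,\qquad
E_{n+1}\le2E_n+C\lambda h^2Y_n^2 .
\end{equation}

\begin{proposition}\label{Red}
Let $|U^i-u(t_i)|_{\ell,\infty}\le Kh$ for $i=n,n+1$. If $h$ and $\epsilon$ are small, depending on $K$, then
\begin{gather}
\dt E_n+c\,Y_n^2\le C\big(\|\Theta^n\|^2+E_n+h^{-2}\rho^2\big),\label{ra}\\
\Theta^{n+1}=e^{-\tau{\mathcal S}^n}e^{\tau\lambda\Gamma^n}\Theta^n+\tau{\mathcal R}^n,\label{rb}
\end{gather}
where $\|{\mathcal R}^n\|\le CB_n$ and
$B_n:=Y_n+\|\Theta^n\|+\sqrt{(1+\lambda)E_n}+h^{-1}\rho$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{Lin} with $t=t_n$ and $\delta=Ch$. With $\Omega^n:=(-1)^n\omega^n$ and
$F_3:=F_1^n+\frac\tau2\PP_hF_2^n$, the equations \eqref{lin} become
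\begin{equation}\label{w1}
\dt e^n+\LL_h\bar e^n=(-1)^n\PP_h\bar\Omega^n+F_3,\qquad
\dt\Omega^n=-(-1)^n(\QQ_h\dt e^n+F_2^n).
\end{equation}
By \eqref{F}, \eqref{omT} and $\mu+\nu=1$, we have $\|F_2^n\|\le CB_n$ and $\|F_3\|_{-\mu}\le ChB_n$. Put
\[
F_4:=\tfrac12\big(X^{n+1}\LL_h^{n+1}-X^n\LL_h^n\big)e^{n+1}.
\]
Then $\|F_4\|\le C\tau h^{-\nu}\|e^{n+1}\|_{2m}\le C\sqrt{\lambda E_{n+1}}\le CB_n$. The definition of
$\Theta^n$ gives
\begin{equation}\label{w2}
\begin{split}
\dt\Theta^n&=\dt\Omega^n-(-1)^n\big(X\LL_h\bar e^n+F_4\big),\\
\bar\Theta^n&=\bar\Omega^n-(-1)^n\big(\tfrac{\tau^2}4X\LL_h\dt e^n+\tfrac\tau2F_4\big).
\end{split}
\end{equation}
We form $\dt\Theta^n+X\PP_h\bar\Theta^n$. By \eqref{Ric}, the coefficient of $-(-1)^n\dt e^n$ is exactly $X$. So the
first equation of \eqref{w1} removes all the main terms:
\begin{equation}\label{w3}
\dt\Theta^n+X\PP_h\bar\Theta^n=-(-1)^n\big[XF_3+F_2^n+F_4+\tfrac\tau2X\PP_hF_4\big].
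\end{equation}
The right-hand side has norm at most $CB_n$. The Crank--Nicolson propagator in \eqref{w3} differs from
$e^{-\tau X\PP_h}$ by $O(\tau^3h^{-3})=O(\tau\epsilon)$. By \eqref{GS}, the latter differs from
$e^{-\tau{\mathcal S}}e^{\tau\lambda\Gamma}$ by $O(\tau+\tau^2\lambda)=O(\tau)$. This proves \eqref{rb}.

Next, \eqref{rb} and \eqref{w2} give $\|\bar\Omega^n\|\le C(\|\Theta^n\|+\epsilon Y_n+\tau B_n)$. Since
$(1+\lambda)h^2\le1$, the right-hand side of the first equation of \eqref{w1} is bounded in $\|\cdot\|_{-\mu}$ by
\[
C\big(\|\Theta^n\|+\sqrt{E_n}+h^{-1}\rho\big)+C(\epsilon+h)\,Y_n .
\]
We test that equation with ${\mathcal J}^{2(m-\mu)}\bar e^n$ and use \eqref{Gar} and \eqref{omT}. We then bound
$\|\dt e^n\|_{-\mu}$ from the equation itself. Absorbing the small multiples of $Y_n^2$ yields \eqref{ra}.
\end{proof}

\subsection{Convergence under a mesh condition}
\begin{thm}\label{T2}
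Let $r=1$, $q'=1$, $u_0\in{\mathcal U}_T$, $s\ge0$ and $K_0>0$. If $h$ is small enough and
$\tau^2\le K_0\,h^{2m+2}|\log h|$, then the method is well-defined and \eqref{est} holds.
\end{thm}
\begin{proof}
We use Lemma~\ref{App} with a large $M$, so that $\rho\le C_Mh^M$. We show by induction that
\begin{equation}\label{ind}
\|\Theta^n\|^2+E_n\le h^M .
\end{equation}
This holds for $n=0$. Assume it up to $n$. By \eqref{omT} and the inverse inequality, $\Phi^{n+\half}$ is uniformly
close to $g(Du(t_n))$. Hence \eqref{Gar} with $s=0$ shows that $U^{n+1}$ is well-defined. Write the first equation
of \eqref{err} as
\[
\dt e^n+\A_h(\Phi^{n+\half})\bar e^n=-D_h^*[G_1({\mathfrak g}^n+\omega^n)D_h\bar V^n]-R_1^n
\]
and test it with $\bar e^n$. This gives $\|e^{n+1}\|\le h^{M/2-C}$. For large $M$,
Proposition~\ref{Red} therefore applies with $K=1$ at all steps up to $n$.

By \eqref{rb}, $\dt\|\Theta^n\|^2\le C(1+\lambda)\|\Theta^n\|^2+CB_n^2$. Adding a large multiple of \eqref{ra}
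removes $Y_n^2$. Gronwall's inequality then gives
\[
\|\Theta^{n+1}\|^2+E_{n+1}\le C\,e^{C_1(1+\lambda)T}h^{-2}\rho^2\le C_M\,h^{2M-2-C_1K_0T},
\]
where $C_1$ is independent of $M$. If $M>2+C_1K_0T$, this proves \eqref{ind} for small $h$. Taking $M$ larger
still, the inverse inequality shows that $e^n$ and $\omega^n$ are $O(h^2)$ in $\|\cdot\|_{s+m}$. Now \eqref{est}
follows from Lemma~\ref{App}(1).
\end{proof}

\section{Divergence Analysis}\label{Sec5}
Let $r\ge1$ and assume (H4) if $r=2m$. Define the open set
\[
{\mathcal O}:=\{u_0\in C^\infty(\tset^d):\ b(x,\xi)\notin[0,\infty)\text{ at $t=0$ for some }(x,\xi)\}.
\]
We consider a sequence $(\tau,h)=(\tau_j,h_j)\to(0,0)$, and set
\[
k:=\min\{h^{-1},\,\tau^{-2/(2m+r)}\}.
\]
Then $\tau+h\le2/k$ and $\tau k^r\le1$. Our assertions concern upper limits, so we may pass to a subsequence along which
\[
hk\to\hbar,\qquad\tau^2k^{2m+r}\to\epsilon_*,\qquad\text{where }\max\{\hbar,\epsilon_*\}=1 .
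\]
In the next two subsections, $u_0\in{\mathcal O}$ and all operators are taken at $t=0$. We assume there that $r$ is even or
$\epsilon_*>0$.

\subsection{The amplification factors}
Let $\pi$ be the polynomial \eqref{char} formed with $a_h$ and $b_h$. With
\[
z_-:=\tfrac{z-1}\tau,\qquad z_+:=\tfrac{z+1}2,\qquad\pi_1:=z_-+a_hz_+,
\]
we have $\pi=z_+\pi_1-b_hz$. If $|z|=e^{\tau\Lambda}$ with $\Lambda>0$, then $\Ree(z_-/z_+)>0$, and
\begin{equation}\label{zz}
|\pi_1|\ge\max\{|z_-|,a_h|z_+|\},\quad|z_-|\ge\Lambda,\quad
|z_-z_+|\ge\Lambda|z|,\quad|z_+|^2\ge\tfrac14\tau^2\Lambda^2|z| .
\end{equation}
The substitution $\sigma=\frac{z-1}{z+1}$ turns $\pi(z)=0$ into $\sbb\sigma^2+\sigma+\sa-\sbb=0$. The roots $z_1,z_2$
thus correspond to
\begin{equation}\label{sig}
\sigma_1=-\frac{1+\sqrt\Delta}{2\sbb},\qquad\sigma_2=-\frac{2(\sa-\sbb)}{1+\sqrt\Delta},
\qquad\Delta:=1-4\sbb(\sa-\sbb),
\end{equation}
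with the principal square root, and with $z_1=-1$ if $\sbb=0$.

\begin{lem}\label{Amp}
There is $\gamma_*>0$ such that the following holds for every $\vartheta\in(0,1)$ and large $j$. All roots, for all $x$
and $|h\xi|_\infty\le\pi$, satisfy $|z|\le e^{(1+\vartheta)\gamma_*\tau k^r}$. Moreover, there is a fixed pair $(x_*,\eta)$,
as in Lemma~\ref{Pack}, such that at $(x_*,\xi)$
\[
|z_1|\ge e^{(1-\vartheta)\gamma_*\tau k^r},\quad|z_2|\le1,\quad|1+z_1|\le C\tau k^r,\quad
|b_h|\asymp k^r,\quad|\Delta|\asymp1,
\]
and, if $\epsilon_*>0$, also $|1+\sa-\sqrt\Delta|\asymp\sa$.
\end{lem}
\begin{proof}
Let $\gamma_j(x,\eta):=(\tau k^r)^{-1}\log\max\{1,|z_1|,|z_2|\}$ at the frequency $k\eta$. At a root with
$|z|=e^{\tau\Lambda}>1$, \eqref{zz} gives $\max\{\Lambda,\frac14a_h\tau^2\Lambda^2\}\le|b_h|$. Hence
\begin{equation}\label{gam}
\gamma_j\le C\min\big\{|\eta|^r,\ (\tau k^{m+r/2})^{-1}|\eta|^{r/2-m}\big\},
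\end{equation}
and $\gamma_j$ is bounded.

Let $\eta\neq0$ range over a compact set. Then $\Delta$ is bounded, and $\arg(\sa-\sbb)\to0$ by Lemma~\ref{Sym}. So
$\Ree\sigma_2<0$, that is $|z_2|<1$, for large $j$. Also $-z_1=(1+\sigma_1^{-1})/(1-\sigma_1^{-1})$. If $\tau k^r\to0$,
it follows that $\gamma_j$ converges uniformly to
\[
\gamma:=\max\Big\{0,\ \Ree\frac{-2b_\hbar}{1+\sqrt{1-\epsilon_*a_\hbar b_\hbar}}\Big\}.
\]
Otherwise $r=2m$ and $\epsilon_*>0$. Then $\sa$ and $\sbb$ converge, and $\gamma_j$ again has a continuous limit $\gamma$.
In both cases $\gamma>0$ exactly where $b_\hbar\notin[0,\infty)$. For imaginary $b_\hbar$ this uses $\epsilon_*>0$. Since
$u_0\in{\mathcal O}$, there are such points with small $\eta$. Thus $\gamma_*:=\sup\gamma>0$, where the supremum is over
$|\hbar\eta|_\infty\le\pi$.

We claim that $\limsup_j\sup\gamma_j\le\gamma_*$. By \eqref{gam}, this is clear if $\hbar>0$ or $r<2m$. Let $\hbar=0$ and
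$r=2m$. Growth occurs only if $\varkappa:=-\sbb/\sa>0$, and then
\[
0<\sigma_1^{-1}=\frac{2\varkappa\sa}{1+\sqrt{1+4\varkappa(1+\varkappa)\sa^2}}<\sqrt{\frac\varkappa{1+\varkappa}}\,,
\]
with equality in the limit $\sa\to\infty$. By (H4), $\varkappa\le\sup(-b/a)$. The resulting bound is approached by $\gamma$
as $|\eta|\to\infty$, and the claim follows.

Now choose $(x_*,\eta)$ with $|\hbar\eta|_\infty<\pi$ and $\gamma>(1-\vartheta)\gamma_*$. There $b_\hbar$ is negative, or imaginary
and nonzero. So \eqref{sig} gives all the stated properties except the last. Let $\epsilon_*>0$. If $r<2m$, then
$\sa\to\infty$ and the last property is immediate. If $r=2m$, the limit of $\Delta-(1+\sa)^2$ is real analytic in $\eta$ and
negative for small $\eta\ne0$. We move $\eta$ slightly to avoid its zeros.
\end{proof}

\subsection{A weighted stability estimate}
Fix $\vartheta$ and $n_1$, and put $\Lambda:=(1+2\vartheta)\gamma_*k^r$. We define
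\begin{gather*}
[v]_s^2:=\tau\sum_{n=0}^{n_1}e^{-2\Lambda t_n}\|v^n\|_s^2,\\
{\mathcal N}(e,\omega):=[\dt e]_{-\mu}+[\bar e]_{2m-\mu}+[e]_\nu+\Lambda^{-1}[\dt e]_\nu+[\omega]_0 .
\end{gather*}
\begin{lem}\label{Res}
For large $j$, every solution of the linear system \eqref{lin} with $t=0$ and $e^0=0$ satisfies
\[
{\mathcal N}(e,\omega)\le C\,{\mathcal D},\qquad
{\mathcal D}:=[F_1]_{-\mu}+\Lambda^{-1}[F_2]_0+\Lambda^{-\half}\|\omega^0\|,
\]
where $C$ depends on $\vartheta$ but not on $j$ or $n_1$.
\end{lem}
\begin{proof}
Subtracting $(-1)^n\omega^0$ from $\omega^n$, we may assume that $\omega^0=0$.
\Part{1} First, let the operators be replaced by their principal parts, frozen at one point. We extend $F_1,F_2$ by zero
for $n>n_1$. We take the Fourier transform in $x$ and the $z$-transform in $n$ on the circle $|z|=e^{\tau\Lambda}$, which
encloses all roots. This gives
\begin{equation}\label{zt}
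\hat e=\frac{z_+}{\pi(z)}\Big(\hat F_1+\frac\tau{2z_+}P_h\hat F_2\Big),\qquad
\hat\omega=\frac\tau{2z_+}\big(z_-Q_h\hat e+\hat F_2\big).
\end{equation}
By the definition of $k$, every grid frequency satisfies
\begin{equation}\label{key}
\langle\xi\rangle^r\le C\,(\Lambda+a_h\tau^2\Lambda^2).
\end{equation}
Indeed, this is trivial for $|\xi|\le Ck$, and larger frequencies occur only if $\tau^2k^{2r}=k^{r-2m}$.

We claim that $|b_h|\le C|\pi(z)|$. Write $\pi=\pi_0(z-z_1)(z-z_2)$ with $\pi_0=\frac1{2\tau}+\frac{a_h}4$. By
Lemma~\ref{Amp}, $|z-z_i|\ge c\tau\Lambda$. Hence $|\pi|\ge c\,a_h\tau^2\Lambda^2$, which by \eqref{key} suffices when
$a_h\tau^2\Lambda\ge c_1$, for any fixed $c_1>0$. In the opposite case we have $|b_h|\le C\Lambda$, and also $|b_h|\le Ca_h$.
If $c_1$ is small, then
\[
\pi_0^2\,|z_1-z_2|^2=|\tau^{-2}-a_hb_h+b_h^2|\ge\tfrac14\tau^{-2}.
\]
So one of the roots satisfies $\pi_0|z-z_i|\ge\frac1{4\tau}$, and $|\pi|\ge c\Lambda$. This proves the claim.

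It follows that $|z_+\pi_1|\le C|\pi|$. By \eqref{zt} and $|z_+|\ge\tau\Lambda/2$,
\[
|\pi_1\hat e|\le C\big(|\hat F_1|+\Lambda^{-1}\langle\xi\rangle^\mu|\hat F_2|\big),\qquad
|\hat\omega|\le C\Lambda^{-1}\big(\langle\xi\rangle^\nu|z_-\hat e|+|\hat F_2|\big).
\]
From \eqref{zz}, \eqref{key} and $\tau|z_-|\le C$ we also have
\[
|z_-|+\langle\xi\rangle^{2m}|z_+|+\langle\xi\rangle^r\big(1+\Lambda^{-1}|z_-|\big)\le C|\pi_1| .
\]
Parseval's identity now gives the estimate, with a constant independent of the point of freezing.
\Part{2} Take a fixed smooth partition of unity $(\chi_i)$, so fine that the oscillation of the coefficients near each support
is small compared with the inverse of that constant. Apply Part~1 to $(\chi_ie,\chi_i\omega)$. By \eqref{comm}, the error made
by freezing is absorbed, up to terms of lower order. Summing over $i$, we obtain
${\mathcal N}\le C({\mathcal D}+{\mathcal N}_-)$, where
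\[
{\mathcal N}_-:=[\bar e]_{2m-\mu-1}+[e]_{\nu-1}+\Lambda^{-1}[\dt e]_{\nu-1}+[\omega]_{-1}.
\]
Young's convolution inequality, $e^0=0$ and the second equation in \eqref{lin} give
\[
[e]_{-\mu}+[\bar e]_{-\mu}\le C\Lambda^{-1}[\dt e]_{-\mu},\qquad
[\omega]_{-1}\le C\Lambda^{-1}[\dt e]_{\nu-1}+C{\mathcal D}.
\]
Since $\nu-1\ge-\mu$, interpolation yields
${\mathcal N}_-\le(\varepsilon+C_\varepsilon\Lambda^{-1}){\mathcal N}+C{\mathcal D}$ for every $\varepsilon>0$. As
$\Lambda\to\infty$, the lemma follows.
\end{proof}

\subsection{Divergence for generic smooth data}
A set is \emph{residual} if it contains a countable intersection of open dense sets. By Baire's theorem, such a set is dense in
the spaces considered here. If the equations of the scheme have no solution, the norms below are taken to be $+\infty$. If they
have several, the conclusions hold for any choice.

\begin{thm}\label{T3}
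Let $r\ge1$, and consider one of the following two situations.
\begin{enumerate}
\item[(i)] The forcing $f$ is fixed, $\tau_j\ge c\,h_j^{m+r/2}$ for some $c>0$, and $u_0$ varies in ${\mathcal O}$.
\item[(ii)] The order $r$ is even, $u_0\in{\mathcal O}$ is fixed, $\tau_j\ge h_j^{C}$ for some $C>0$, and $f$ varies in
$C^\infty([0,T]\times\tset^d)$.
\end{enumerate}
Then there is a residual set of data for which
\begin{equation}\label{div}
\limsup_{j\to\infty}\,\max_{t_n\le T_0}|U^n|_{\ell,\alpha}=\infty,\qquad
\limsup_{j\to\infty}\,\max_{t_n\le T_0}\frac{|U^n-u(t_n)|_{\ell,\infty}}{(\tau+h)^\alpha}=\infty
\end{equation}
for every $\alpha\in(0,1)$ and every $T_0\in(0,T]$ such that $u$ exists on $[0,T_0]$.
\end{thm}
\begin{proof}
In both cases $\tau\ge k^{-C}$, and in case (i) we have $\epsilon_*>0$. Fix the data and $\beta\in(0,\frac12]$. In Parts 1 and 2
we construct perturbations of the varying datum that tend to zero in a prescribed $C^{M_1}$ norm. For large $j$, no solution of the
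scheme with the perturbed data will satisfy
\begin{equation}\label{close}
|U^n-u_0|_{\ell,\infty}\le2k^{-\beta}\quad\text{for all }t_n\le k^{-\half}.
\end{equation}
We put $\kappa:=k^{-M_0}$, with $M_0$ large in terms of $M_1$. We then choose $M_2$ large in terms of $M_0$, and set
$\vartheta:=\beta/(4M_2)$. Let $\psi$ be the wave packet at the point given by Lemma~\ref{Amp}. We use Lemma~\ref{App} for the
unperturbed data, with $M$ so large that $\rho\le\kappa/k$ for $t_n\le k^{-1/2}$.
\Part{1} We construct sequences $(\hat e^n,\hat\omega^n)$ and a number ${\sf s}\ge c$ such that
\begin{equation}\label{size}
\begin{gathered}
k^{-\mu}|\dt\hat e^n|+k^{2m-\mu}|\bar{\hat e}^n|+k^\nu|\hat e^n|+|\hat\omega^n|\le C{\sf s}|z_1|^n,\\
|\hat\omega^n|\ge c\,{\sf s}|z_1|^n\quad\text{when }k^rt_n\ge C .
\end{gathered}
\end{equation}
Consider the homogeneous system \eqref{lin} with the operators replaced by their symbols at $(x_*,\xi)$. It has the solutions
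$(1,\sigma_iQ_h)z_i^n$, $i=1,2$. Note that $|Q_h|\asymp k^\nu$, because $|b_h|\asymp k^r$.

In case (i) we perturb $u_0$ by $\kappa\Ree\psi$ and take
\[
(\hat e^n,\hat\omega^n):=\sum_{i=1}^2c_i\,(1,\sigma_iQ_h)\,z_i^n,\qquad
c_1:=\frac{\sigma_0-\sigma_2}{\sigma_1-\sigma_2},\quad c_2:=1-c_1 .
\]
Then $(\hat e^0,\hat\omega^0)=(1,\sigma_0Q_h)$, as required by Lemma~\ref{Start}. By \eqref{sig},
\[
\sigma_0-\sigma_2=\frac{2(\sa-\sbb)(1+\sa-\sqrt\Delta)}{(1+\sqrt\Delta)(2+\sa)},\qquad
\sigma_1-\sigma_2=-\frac{\sqrt\Delta}{\sbb}.
\]
Here $\sa|\sbb|\asymp1$ and $\sa\ge c$. So Lemma~\ref{Amp} gives $|c_1|\asymp1$, $|c_1\sigma_1|\asymp\sa$ and
$|c_2\sigma_2|\le C\sa$. Since $k^{-\mu}/\tau\asymp\sa k^\nu$, \eqref{size} holds with ${\sf s}:=\sa k^\nu$. The bound for
$\bar{\hat e}^n$ follows from the first equation of the system.

In case (ii), let $\chi_0$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put
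\[
\phi^n:=\chi_0(k^rt_n)\,z_1^n,\qquad\hat e^n:=\bar\phi^n,\qquad
\hat\omega^n:=\tfrac12Q_h(\phi^{n+1}-\phi^n).
\]
Since $|1+z_1|\le C\tau k^r$, we have $|\hat e^n|\le C\tau k^r|z_1|^n$ and $|\bar{\hat e}^n|\le C\tau^2k^{2r}|z_1|^n$. Thus
\eqref{size} holds with ${\sf s}:=k^\nu$. The second equation of the system holds exactly. The first holds with a right-hand side
$\hat F^n=O(k^r)$, which vanishes for $n=0$ and for $k^rt_n\ge3$. Define $f_*^n$ by $f_*^0=0$ and
$\bar f_*^n=\kappa\Ree(\hat F^n\psi)$. We interpolate these values by smooth bumps supported in $|t-t_n|<\tau/2$, and perturb $f$
by the resulting function $f_*$. Its $C^{M_1}$ norm is at most $\kappa k^{C(M_1)}$. It vanishes on $[0,\tau]$, so the starting step is
unchanged. The term $\bar f_*^n$ is added to the right-hand side of the first equation in \eqref{lin}.
\Part{2} Suppose that \eqref{close} holds. Let $n_1$ be the last index with
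$t_{n_1}\le t_*:=M_2\log k/(\gamma_*k^r)$. Lemma~\ref{Lin} applies for $n\le n_1$, with $t=0$ and $\delta=Ck^{-\beta}$. Put
\[
(e_*^n,\omega_*^n):=\kappa\Ree\big((\hat e^n,\hat\omega^n)\psi\big),\qquad
(\tilde e,\tilde\omega):=(e-e_*,\omega-\omega_*).
\]
Then $\tilde e^0=0$ and $\|\tilde\omega^0\|\le C\kappa{\sf s}k^{-1/2}$. By \eqref{size} and Lemma~\ref{Amp},
${\mathcal N}(e_*,\omega_*)\le C\kappa{\sf s}\Lambda^{-1/2}$. By \eqref{pack}, the pair $(e_*,\omega_*)$ solves the linear system,
including the term $\bar f_*$ in case (ii), up to residuals that contribute $C\kappa{\sf s}k^{-1/2}\Lambda^{-1/2}$ to ${\mathcal D}$.
Lemma~\ref{Res} and \eqref{F} therefore give
\[
{\mathcal N}(\tilde e,\tilde\omega)\le Ck^{-\beta}\big({\mathcal N}(\tilde e,\tilde\omega)+\kappa{\sf s}\Lambda^{-\half}\big).
\]
Hence $[\tilde\omega]_0\le C\kappa{\sf s}k^{-\beta}\Lambda^{-1/2}$. Among the last $\lceil(\tau\Lambda)^{-1}\rceil$ indices there is
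thus an $n\le n_1$ with
\[
\|\tilde\omega^n\|\le C\kappa{\sf s}\,k^{-\beta}e^{\Lambda t_*}=C\kappa{\sf s}\,k^{M_2-\beta/2},\qquad
\|\omega_*^n\|\ge c\,\kappa{\sf s}\,k^{M_2-\beta/4}.
\]
So $\|\omega^n\|\ge c\,k^{M_2-M_0-1}$. On the other hand, \eqref{close} and \eqref{one} give $\|\omega^n\|\le C(n+1)\le k^{C}$, with an
exponent independent of $M_2$. This is a contradiction for large $M_2$.
\Part{3} For $K\ge2$, let ${\mathcal F}_K$ be the set of data with the following property: for all $j\ge K$, the scheme has a solution
with $|U^\half-u_0|_{0,\infty}\le1$ and
\[
|U^n-u_0|_{\ell,\infty}\le k^{-1/K}\quad\text{for }t_n\le k^{-\half}.
\]
By compactness in finite dimensions, ${\mathcal F}_K$ is closed. By Parts 1 and 2, it has empty interior. So the complement of
$\bigcup_K{\mathcal F}_K$ is residual. It remains to show that the data belong to some ${\mathcal F}_K$ if one of the limits in \eqref{div}
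is finite. The condition on $U^\half$ always holds for large $j$. For the second limit the assertion is then clear, since $\tau+h\le2/k$.

Suppose that $|U^n|_{\ell,\alpha}\le C$ for $t_n\le T_0$. By \eqref{S3}, $|\Phi^{n-\half}|_{0,\infty}\le Cn$. Summation by parts gives
\begin{multline*}
\tau\sum_{i=0}^{n-1}G_1(\Phi^{i+\half})D_h\bar U^i
=\tau\sum_{i=1}^{n-1}G_1(g(D_hU^i))D_hU^i\\
+\tfrac\tau2\big[G_1(\Phi^\half)D_hU^0+G_1(\Phi^{n-\half})D_hU^n\big],
\end{multline*}
which is $O(t_n)$ in the maximum norm. We now sum the first equation in \eqref{S3}. It shows that $U^n-u_0$ is a sum of difference quotients,
of order at most $2m$, of functions that are $O(t_n)$ in the maximum norm. A discrete mollification on a scale $\varepsilon\ge h$ yields
\[
|U^n-u_0|_{\ell,\infty}\le C\big(\varepsilon^\alpha+t_n\,\varepsilon^{-2m-\ell}\big).
\]
With $\varepsilon=k^{-1/(8m)}$ and $t_n\le k^{-1/2}$, this is $O(k^{-\alpha/(8m)})$. So the data belong to some ${\mathcal F}_K$.
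\end{proof}

For the Cahn--Hilliard equation $u_t=\Delta(-\Delta u+(u^2-1)u)$, the scheme is
\begin{equation}\label{CH}
\dt U^n=\Delta_h\big(-\Delta_h\bar U^n+\Phi^{n+\half}\bar U^n\big),\qquad
\tfrac12(\Phi^{n+\half}+\Phi^{n-\half})=(U^n)^2-1 .
\end{equation}
Testing with the expression in parentheses shows that the modified energy
$\frac12\|\nabla_h^+U^n\|^2+\frac14(\Phi^{n+\half},\Phi^{n-\half})$ is nonincreasing, for all $\tau$ and $h$. This does not prevent divergence.

\begin{cor}
Let $\tau_j\ge c\,h_j^3$. For a residual set of $u_0\in C^\infty(\tset^d)$, the solutions of \eqref{CH} are unbounded in every discrete
H\"older norm $|\cdot|_{0,\alpha}$, on every time interval $[0,T_0]$. If $d=1$, the original energy
$\frac12\|\nabla_h^+U^n\|^2+\frac14\|(U^n)^2-1\|^2$ is unbounded as well.
\end{cor}
\begin{proof}
Here $m=r=2$, $\ell=0$ and $b=-2u_0^2|\xi|^2$. So ${\mathcal O}$ consists of all $u_0\not\equiv0$, and Theorem~\ref{T3}(i) applies. For $d=1$
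the original energy controls $|\cdot|_{0,1/2}$.
\end{proof}

\subsection{Sharpness of the mesh condition}
\begin{thm}\label{T4}
Let $r=1$ and $q'=1$, and let $f$ be fixed. Suppose that the sequence $\tau_j^2/(h_j^{2m+2}|\log h_j|)$ is unbounded. Then, for a residual set of
$u_0\in{\mathcal O}\cap{\mathcal U}_T$,
\[
\limsup_{j\to\infty}\ (\tau+h)^{-1}\max_{0\le n\le N}|U^n-u(t_n)|_{\ell,\infty}=\infty .
\]
Consequently, if ${\mathcal O}\cap{\mathcal U}_T\neq\emptyset$, then \eqref{est} holds along $(\tau_j,h_j)$ for all $u_0\in{\mathcal U}_T$ and all $s$
if and only if $\tau_j=O(h_j^{m+1}|\log h_j|^{1/2})$.
\end{thm}
\begin{proof}
We use the notation of Proposition~\ref{Red}, and pass to a subsequence with $\lambda/|\log h|\to\infty$. If $\epsilon$ does not tend to zero,
Theorem~\ref{T3}(i) applies to a further subsequence. So let $\epsilon\to0$, in which case $k=1/h$ and $\tau\le h$.

Let ${\mathcal F}_K$ now be the set of $u_0\in{\mathcal O}\cap{\mathcal U}_T$ such that, for all $j\ge K$, the scheme has a solution with
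$|U^\half-u_0|_{0,\infty}\le1$ and $\max_n|U^n-u(t_n)|_{\ell,\infty}\le Kh$. This set is relatively closed, and we must show that it has no
interior point.

Suppose that $u_0$ is one. Choose $x_*$ and a small $\eta$ with $b_1(x_*,\eta)\ne0$. Start the scheme from $u_0+\kappa\Ree\psi$, where
$\kappa=h^{M_0}$ and $M_0$ is large. This datum belongs to ${\mathcal F}_K$ for large $j$. By Lipschitz dependence on the data, the corresponding
approximations stay within $(K+1)h$ of the unperturbed solution $u$. Hence Proposition~\ref{Red} holds at every step. We take $M$ so large that
$\rho\le h\kappa$.
\Part{1} We have $\sa\ge c\lambda^{1/2}\to\infty$ and $|\sigma_0|\le C$. Lemma~\ref{Start}, \eqref{pack} and $\tilde X=\tilde Q+O(\epsilon)$ give
\[
\Theta^0=\kappa\Ree(\sa\,Q_h\psi)+o(\kappa\,\sa\,k^\nu).
\]
Thus $\|\Theta^0\|\asymp\kappa\,\sa\,k^\nu$, and
\begin{equation}\label{init}
\lambda E_0+h^{-2}\rho^2\le C\|\Theta^0\|^2 .
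\end{equation}
Since $b_1$ is imaginary, we also have $\Gamma^0\psi=\frac14(a_1|b_1|^2)(x_*,\eta)\,\psi+o(1)$. Therefore the Rayleigh quotient
\[
N_n:=(\Gamma^n\Theta^n,\Theta^n)/\|\Theta^n\|^2
\]
satisfies $N_0\ge2c_0$ for a constant $c_0>0$.
\Part{2} For a symmetric $\Gamma$, the function $t\mapsto\log\|e^{t\Gamma}\Theta\|$ is convex, and its derivative is the Rayleigh quotient. So the
factor $e^{\tau\lambda\Gamma^n}$ in \eqref{rb} does not decrease the quotient, and it multiplies the norm by at least $e^{\tau\lambda N_n}$. The
factor $e^{-\tau{\mathcal S}^n}$ preserves the norm and, by \eqref{GS}, changes the quotient by $O(\tau)$. Replacing $\Gamma^n$ by $\Gamma^{n+1}$ also
changes the quotient by $O(\tau)$. Put
\[
\Sigma_n:=\tau\sum_{i<n}\big(1+\|{\mathcal R}^i\|/\|\Theta^i\|\big).
\]
By the above, there is a small constant $c_1$ with the following property. If $\Sigma_n\le c_1$, then $N_i\ge2c_0-C\Sigma_n\ge c_0$ for $i\le n$, and
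\begin{equation}\label{grow}
\tfrac12\,e^{c_0\lambda(t_{i'}-t_i)}\le\frac{\|\Theta^{i'}\|}{\|\Theta^i\|}\le2\,e^{C\lambda(t_{i'}-t_i)},
\qquad i\le i'\le n .
\end{equation}
Assume that $\Sigma_n\le c_1$. Gronwall's inequality applied to \eqref{ra}, together with \eqref{init} and \eqref{grow}, gives
\[
E_i+\tau\sum_{i'\le i}Y_{i'}^2\le C\Big(E_0+\tau\sum_{i'\le i}\|\Theta^{i'}\|^2\Big)\le\frac C\lambda\,\|\Theta^i\|^2,
\qquad i\le n .
\]
Hence $\|{\mathcal R}^i\|\le C(\|\Theta^i\|+Y_i)$. On a time interval of length $1/\lambda$, the norms $\|\Theta^i\|$ are comparable by \eqref{grow}. So the
Cauchy--Schwarz inequality bounds the sum of $\tau Y_i/\|\Theta^i\|$ over such an interval by $C/\lambda$. It follows that
\[
\Sigma_{n+1}\le C\,(t_n+\lambda^{-1}).
\]
\Part{3} Let $t_*:=M_2|\log h|/\lambda$, which tends to zero for every fixed $M_2$. By induction, $\Sigma_n\le c_1$ for $t_n\le t_*$ and large $j$. At the last
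such index, \eqref{grow} gives $\|\Theta^n\|\ge c\,h^{M_0-c_0M_2}$. But $U^n$ is bounded in $|\cdot|_{\ell,\infty}$, so that
$\|\omega^n\|\le C/\tau\le Ch^{-m-1}$. By \eqref{omT}, $\|\Theta^n\|\le h^{-C}$ with an exponent independent of $M_2$. For large $M_2$ this is a contradiction.

The last assertion of the theorem follows from Theorem~\ref{T2} and the discrete Sobolev inequality.
\end{proof}

\begin{remark}
By Theorem~\ref{T3}, when $r\ge1$, unconditional convergence requires $b\ge0$. We have proved the converse only for $m=1$ and under the structure condition
\eqref{S}. The remaining cases with $b\ge0$, and boundary conditions other than periodic ones, are not treated here. Note also that the outcome depends on
how the nonlinearity is factored. For the viscous Burgers equation with $\Phi\approx u$, the form $\Phi u_x$ converges unconditionally by Theorem~\ref{T1}.
The conservative form $\frac12(\Phi u)_x$ is second order accurate for all smooth data only when $\tau=O(h^2|\log h|^{1/2})$.
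\end{remark}

\end{document}
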